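\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Baut}{B\!\operatorname{aut}_1}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newenvironment{stm}[1]{{\bf #1.\ }\itshape}{\par}

\begin{document}

\title{Projective spaces do not classify fibrations with $\pi$-finite fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a simply connected rational space and let $\Baut(X)$ be the
classifying space of the monoid of self-maps of $X$ homotopic to the identity.
Call $X$ {\em $\pi$-finite} if $\dim\pi_*(X)<\infty$. In this case
$Y=\Baut(X)$ is $\pi$-finite as well. We find two restrictions on the spaces
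$Y$ obtained in this way.

The first one, Theorem~\ref{A}, says that {\em if $Y$ has finite
Lusternik--Schnirelmann category, then the two highest degrees in which $Y$ has
non-zero homotopy are both odd}. Consequently, none of the spaces
$$S^{2n},\quad \mathbb CP^n,\quad \mathbb HP^n\quad(n\geq 1),\qquad \mathbb OP^2$$
has the rational homotopy type of $\Baut(X)$ with $X$ $\pi$-finite.

The second one, Theorem~\ref{B}, needs no assumption on the category. It says
that a long enough gap below the top homotopy group of $Y$ forces the last
$k$-invariant to vanish.

The theorems are proven in Sections 3--6. Section 7 contains consequences and
examples.

\subsection{Earlier work}
The problem of deciding which rational homotopy types are classifying spaces
goes back to Schlessinger; see~\cite{FHT}, \S 39. Its $\pi$-finite version was
taken up by Lupton and Smith. In~\cite{LS1} they realized an infinite family of
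finite complexes and proved that $\mathbb CP^2$ and $S^4$ cannot be realized
with $X$ $\pi$-finite. In~\cite{LS2} they extended the latter result to
$\mathbb CP^n$ for $n\leq 4$. To our knowledge, the question has remained open
for projective spaces and even spheres of arbitrary dimension. We answer it in
all dimensions. Fibres with infinite-dimensional homotopy are not considered
here.

\subsection{Deformations}
The space $Y$ is modelled by the dg Lie algebra of derivations of the minimal
model $A$ of $X$. Thus a homotopy class of $Y$ of even degree is a first order
deformation of $A$. If it extends to all orders, it defines a map
$K(\Q,2n)\to Y$ which is injective on homotopy, and then $Y$ has infinite
category. This use of the mapping theorem of F\'elix and Halperin is taken
from~\cite{LS1}. The difficulty is to control obstructions of arbitrarily high
order for an unknown algebra $A$.

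\subsection{The tangent module}
We do this by regarding $\Der(A)$ as a free dg $A$-module. A gap in its
homology makes it agree, in a range of degrees, with a resolution of a trivial
module. Counting generators in this range leaves very few possibilities for
$A$. In all but two borderline cases $A$ acquires a second grading, which
separates the deformations from their only possible obstructions.

\section{Preliminaries}

All vector spaces are over $\Q$. All spaces are rational and simply connected.
From now on $X$ is $\pi$-finite and not contractible, and $Y=\Baut(X)$.

\subsection{Derivations}
\label{der}
Let $A=(\Lambda V,d)$ be the minimal model of $X$. Here $V=V^{\geq 2}$ is
finite-dimensional and $dV\subseteq A^+\cdot A^+$. Let $N$ be the top degree
of $V$, and put $r=\dim V^N$.

Denote by $\Der_k$ the space of derivations of $A$ lowering the degree by $k$,
and put $\delta=[d,-]$. An element of $V^*$ is regarded as a derivation with
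constant values on $V$. Given a basis $\{v\}$ of $V$, the dual basis is
denoted $\{\pa_v\}$. Put
$$H_k=H_k(\Der,\delta),\qquad k\geq 1.$$
The elements of $V^N$ do not occur in $dV$. Hence $H_N=\Der_N=(V^N)^*$, while
$\Der_k=0$ for $k>N$.

\subsection{The Lie model}
Define a dg Lie algebra $\fg$ by $\fg_k=\Der_k$ for $k\geq 2$ and
$\fg_1=\ker(\delta|_{\Der_1})$.

\subsubsection{}
\begin{stm}{Theorem}
{\rm (Sullivan~\cite{Su}; see also~\cite{LS2}, Theorem 2.1.)}
The dg Lie algebra $\fg$ is a model of $Y$ in the sense of~\cite{Q}. In
particular, $\pi_{k+1}(Y)=H_k$.
\end{stm}

Thus the top homotopy group of $Y$ is $\pi_{N+1}(Y)$.

\subsection{Maurer--Cartan elements}
\label{mc}
Let $g$ be odd and let $\theta\in\fg_g$ be a cycle. A {\em prolongation} of
$\theta$ is a sequence $\theta_i\in\fg_{i(g+1)-1}$, $i\geq 1$, such that
$\theta_1=\theta$ and
\begin{equation}
\label{MC}
\delta\theta_i=-o_i,\qquad\text{where }o_i=\sum_{0<j<i}\theta_j\theta_{i-j}.
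\end{equation}
Equivalently, $d+\sum t^i\theta_i$ is a differential on $\Q[t]\otimes A$, where
$|t|=g+1$.

If~(\ref{MC}) holds for all indices less than $i$, then $o_i$ is a cycle. So
the obstruction to finding $\theta_i$ lies in $H_{i(g+1)-2}$. If $\theta^2=0$,
then $\theta,0,0,\ldots$ is a prolongation.

\subsubsection{}
\label{noprol}
\begin{stm}{Lemma}
Suppose $\cat Y<\infty$. Then a cycle of odd degree with non-zero homology
class has no prolongation.
\end{stm}
\begin{proof}
The Quillen construction on the coalgebra dual to $\Q[t]$ is a Lie model of
$K(\Q,g+1)$. It is free on generators $x_i$ with differential
$x_i\mapsto-\frac12\sum[x_j,x_{i-j}]$, and its homology is spanned by $x_1$.
A prolongation is the same as a morphism from this model to $\fg$ sending $x_1$
to $\theta$. It therefore gives a map $K(\Q,g+1)\to Y$ which is injective on
homotopy groups.

By the mapping theorem (\cite{FH}; \cite{FHT}, Theorem 28.6), if a map
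$Z\to Y$ of simply connected rational spaces is injective on homotopy groups,
then $\cat Z\leq\cat Y$. But $K(\Q,g+1)$ has infinite cup-length.
\end{proof}

\subsection{Modules}
\label{modules}
Modules are graded cohomologically and are bounded below. Put
$\ol V^{\,j}=V^{j+1}$. The model of the path fibration of $X$ is a semifree
resolution $K=A\otimes\Lambda\ol V$ of the $A$-module $\Q$ (see~\cite{FHT},
\S 16). It satisfies $dK\subseteq A^+K$, and $d\ol v-v$ lies in the ideal
generated by $V^{<|v|}$. For a dg $A$-module $M$ put
$$\Tor_A(M)=H(K\otimes_AM).$$
In particular, $\Tor_A(\Q)=\Lambda\ol V$.

\subsubsection{}
\label{hurewicz}
\begin{stm}{Lemma}
If $H^i(M)=0$ for $i<c$, then $\Tor_A^i(M)=0$ for $i<c$, and
$H^c(M)\to\Tor_A^c(M)$ is bijective. In particular, a map of modules inducing
an isomorphism on $\Tor_A$ is a quasi-isomorphism.
\end{stm}
\begin{proof}
Filter $K\otimes_AM$ by the degree in $\Lambda\ol V$. The first page of the
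spectral sequence is $\Lambda\ol V\otimes H(M)$, which gives the first claim.
For the second one, apply the first to the cone.
\end{proof}

\section{Main theorems}

\subsection{}
\label{A}
\begin{stm}{Theorem}
Let $X$ be $\pi$-finite and suppose that $Y=\Baut(X)$ has finite category.
Then the largest $k$ with $\pi_k(Y)\neq 0$ is odd. The second largest such
$k$, if there is one, is odd as well.
\end{stm}

\subsection{}
\label{B}
\begin{stm}{Theorem}
Let $X$ be $\pi$-finite and let $\pi_{N+1}(Y)$ be the top homotopy group of
$Y=\Baut(X)$. Suppose that $\pi_k(Y)=0$ for $g+1<k\leq N$, where $g\geq 1$ and
$N\geq 4g+2$. Then the Postnikov projection $Y\to Y^{(g+1)}$ has a homotopy
section.
\end{stm}

Theorem~\ref{A} fails without the assumption on the category, and
Theorem~\ref{B} fails for $N=3g+1$; see~\ref{ex1} and~\ref{ex2}.

\subsection{The tangent module}
Let $T$ be the dg $A$-module of all derivations of $A$, so that
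$T^{-k}=\Der_k$. As a graded module it is $A\otimes V^*$. The element
$\delta\pa_v$ is a combination, with coefficients in $A^+$, of those $\pa_{v'}$
for which $|v'|>|v|$. Hence $T$ is semifree and
$$\Tor_A(T)=T/A^+T=V^*.$$
The projection $T\to V^*$ induces the evaluation maps $\ev:H_k\to(V^k)^*$.

Let $E=(V^N)^*$, considered as a trivial module in degree $-N$, and let
$\epsilon:T\to E$ be the projection. We shall study the condition
\begin{equation}
\label{gap}
1\leq g<N\quad\text{and}\quad H_k=0\ \text{ for } g<k<N.
\end{equation}

\subsubsection{}
\label{tor}
\begin{stm}{Proposition}
Assume~{\rm(\ref{gap})}. Then the map
$$\Tor_A^{-i}(\epsilon):(V^i)^*\to E\otimes(\Lambda\ol V)^{N-i}$$
is bijective for $i\geq g+2$. If $\ev$ is injective on $H_g$, then the map is
also surjective for $i=g+1$.
\end{stm}
\begin{proof}
Let $T'=\ker\epsilon$. Since $H^{-N}(T)\to E$ is bijective, we have
$H^j(T')=0$ for $j<-g$ and $H^{-g}(T')=H_g$. By Lemma~\ref{hurewicz} the same
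holds for $\Tor_A(T')$. Moreover, the map $\Tor_A^{-g}(T')\to\Tor_A^{-g}(T)$ is
$\ev$. Both claims now follow from the exact sequence
$$\Tor_A^{-i}(T')\to\Tor_A^{-i}(T)\to\Tor_A^{-i}(E)\to
\Tor_A^{1-i}(T')\to\Tor_A^{1-i}(T).$$
\end{proof}

\section{Low, middle and high generators}
\label{lmh}

In this Section we assume~(\ref{gap}) and put $e=N-1-g$. We also assume that
\begin{equation}
\label{wide}
e\geq 2g,\quad\text{with strict inequality if $g$ is even.}
\end{equation}

\subsection{Notation}
Fix a homogeneous basis of $V$; its elements are called generators. Write
$\|v\|=|v|-1$ for the degree of $\ol v$. A generator $v$ is called {\em low} if
$\|v\|\leq g$, {\em middle} if $g<\|v\|<e$, and {\em high} if $\|v\|\geq e$.
Let $s$ be the number of low generators, and let $\sigma$ be the sum of $\|v\|$
over them.

Put $l_j=\dim\ol V^{\,j}$ and $p_j=\dim(\Lambda\ol V)^j$, so that
$p_j\geq l_j$. Proposition~\ref{tor} gives
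\begin{equation}
\label{count}
l_j=r\,p_{e+g-j}\qquad\text{for } j>g.
\end{equation}

\subsection{}
\label{shape}
\begin{stm}{Proposition}

{\rm(1)} For $g<j<e$ one has $p_j=l_j=l_{e+g-j}$. Thus no non-zero monomial of
length $\geq 2$ in $\Lambda\ol V$ has degree strictly between $g$ and $e$.
If there are middle generators, then $r=1$.

{\rm(2)} All low generators have even degree in $A$.

{\rm(3)} If $\sigma>g$, then $e=2g$ and all low generators have degree $g+1$.

{\rm(4)} If $2\|b\|<e-g$ for some low generator $b$, then there are no middle
generators.
\end{stm}
\begin{proof}
(1) If $j$ lies strictly between $g$ and $e$, then so does $j'=e+g-j$.
By~(\ref{count}),
$$l_j=rp_{j'}\geq l_{j'}=rp_j\geq l_j,$$
and all the claims follow.

(2) Suppose $v$ is low and $\|v\|$ is even. Take the least power of $\ol v$
whose degree exceeds $g$. It is non-zero, has length $\geq 2$, and has degree
at most $g+\|v\|\leq 2g$. The degree can equal $2g$ only if $\|v\|=g$, and then
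$g$ is even. By~(\ref{wide}) the degree is less than $e$, contrary to (1).

(3) Choose a set of low generators whose sum of $\|v\|$ exceeds $g$, minimal
under inclusion. It has at least two elements, and the sum is at most $2g$. By
(1) the sum is at least $e$. Hence it equals $2g$, and $e=2g$. By minimality,
each element $v$ of the set has $\|v\|=g$. A low generator $b$ with $\|b\|<g$
would now give a monomial $\ol b\,\ol v$ forbidden by (1).

(4) If there are middle generators, then by the symmetry in (1) one of them,
say $w$, has $2\|w\|\leq e+g$. Then $g<\|b\|+\|w\|<e$, contrary to (1).
\end{proof}

\section{Proofs of the theorems}

\subsection{}
Both proofs use the following statement, which is proven in
Section~\ref{keyproof}.

\subsubsection{}
\label{key}
\begin{stm}{Key Lemma}
Assume~{\rm(\ref{gap})}, {\rm(\ref{wide})} and one of the following conditions:

{\rm(i)} there are no middle generators, and $\sigma\leq g$;

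{\rm(ii)} there are no low generators.

Then $\fg$ has a dg Lie subalgebra $\fh$ such that $H_k(\fh)\to H_k$ is
bijective for $k\leq g$, and $H_k(\fh)=0$ for $k>g$.
\end{stm}

\subsection{Proof of Theorem~\ref{B}}
\label{proofB}
Condition~(\ref{gap}) holds, and $e>3g$. By~\ref{shape}(3), $\sigma\leq g$.
If there is a low generator, then by~\ref{shape}(4) there are no middle ones.
So the Key Lemma applies in every case. Let $Y'\to Y$ be the map corresponding
to $\fh\to\fg$. The composition $Y'\to Y\to Y^{(g+1)}$ is an isomorphism on all
homotopy groups, which gives the section.
\qed

\subsection{Proof of Theorem~\ref{A}}
For a generator $y\in V^N$, the cycle $\pa_y$ has non-zero class. If $N$ were
odd, we would have $\pa_y^2=0$, contrary to Lemma~\ref{noprol}. So $N$ is even,
which is the first claim.

Let $g<N$ be the largest degree with $H_g\neq 0$, so that~(\ref{gap}) holds.
Suppose that $g$ is odd; we shall reach a contradiction. Choose a cycle
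$\theta\in\fg_g$ with non-zero class. It has no prolongation. The obstructions
lie in the groups $H_{i(g+1)-2}$ with $i\geq 2$, and all these degrees exceed
$g$. Hence one of them equals $N$:
$$N=(n+1)(g+1)-2\qquad\text{for some } n\geq 1.$$

Note that a subalgebra $\fh$ as in the Key Lemma cannot exist. Otherwise we
could choose $\theta$ in $\fh$ and prolong it there. If $n\geq 3$, then
$N\geq 4g+2$, and $\fh$ does exist by~\ref{proofB}. Two cases remain.

\subsubsection{The case $n=1$}
Here $N=2g$. If $\ev(\theta)=0$, then $\theta$ preserves $A^+$. In that case
$\theta^2(V^N)\subseteq A^+\cap A^0=0$, so $\theta^2=0$, which is impossible.
This applies to every non-zero class, so $\ev$ is injective on $H_g$.

Put $\xi=\ev(\theta)\in(V^g)^*$. For $y\in V^N$ let $q_y$ be the quadratic part
of $dy$. The linear part of the equation $d\theta(y)+\theta(dy)=0$ reads
\begin{equation}
\label{radical}
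\xi(q_y)=0.
\end{equation}
Let $I=A^+\cdot A^++\ker(\xi:V\to\Q)$. This ideal contains $dA$, and
$A/I=\Q\oplus\Q w$, where $w\in V^g$ and $\xi(w)=1$. By~(\ref{radical}),
$\xi\pa_v(q_y)=\pm\pa_v\xi(q_y)=0$ for every generator $v$. Hence
$\pa_v(dy)\in I$, and so $\eta(dy)\in I$ for every $\eta\in T$. Therefore
restriction to $V^N$ defines a map of dg $A$-modules
$$T\to\Hom(V^N,A/I)=E\otimes A/I,$$
through which $\epsilon$ factors.

By Proposition~\ref{tor} with $i=g+1$, it follows that the map
$\Tor_A^{g-1}(A/I)\to\Tor_A^{g-1}(\Q)$ is surjective. On the other hand,
by~\ref{modules} we have $d\ol w=w$ in $K\otimes_AA/I$. So the connecting map
$\Tor_A^{g-1}(\Q)\to\Tor_A^g(\Q w)=\Q w$ is non-zero. This is a contradiction.

\subsubsection{The case $n=2$}
Here $N=3g+1$ and $e=2g$, so Section~\ref{lmh} applies.

{\em Step 1.} Since $H_{2g}=0$, we can find $\theta_2$. The obstruction
$o_3=\theta\theta_2+\theta_2\theta\in\Der_N$ is non-zero, because all later
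obstructions vanish for degree reasons. Hence $\theta$ or $\theta_2$ does not
preserve $A^+$, and so $V^g\neq 0$ or $V^{2g+1}\neq 0$. The first possibility
is excluded by~\ref{shape}(2). Thus $l_{2g}=rp_g\neq 0$, and therefore
$\sigma\geq g$.

Suppose that some low generator has degree less than $g+1$. Then $\sigma=g$
by~\ref{shape}(3), and $s\geq 2$. As $g$ is odd, a low generator $b$ of least
degree satisfies $2\|b\|<g=e-g$. By~\ref{shape}(4), condition (i) of the Key
Lemma holds, which is impossible.

{\em Step 2.} So $s\geq 1$, and the low generators $b_1,\ldots,b_s$ all have
degree $g+1$. By~(\ref{count}),
$$V=V^{g+1}\oplus W\oplus V^{2g+1}\oplus V^{3g+1},\qquad \dim V^{2g+1}=rs,$$
where $W$ is spanned by the middle generators, of degrees $g+2,\ldots,2g$.
For degree reasons $A^1=\ldots=A^g=0$, the differential vanishes on
$V^{\leq 2g}$, and $dV^{2g+1}\subseteq\Lambda^2V^{g+1}$. For a basis
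$y_1,\ldots,y_r$ of $V^N$ we can write
$$dy_j=\sum_ib_ix_{ij}+q_j,\qquad x_{ij}\in V^{2g+1},\quad q_j\in\Lambda^2W.$$
The cycles $b_i\pa_{y_j}$ have degree $2g$, so they are boundaries of elements
of $\Der_{2g+1}=(V^{2g+1})^*$. This means that the $x_{ij}$ are linearly
independent. Hence they form a basis of $V^{2g+1}$.

{\em Step 3.} Let $s\geq 2$. The derivation
$$\rho=b_1\pa_{x_{21}}-b_2\pa_{x_{11}}$$
is a cycle of degree $g$, and $\rho^2=0$. By Lemma~\ref{noprol},
$\rho=\delta\eta$ for some $\eta\in\Der_{g+1}$. This $\eta$ vanishes on
$W\oplus V^{2g+1}$, and $\eta(y_1)\in V^{2g}$ is closed. Thus
$$0=\rho(y_1)=-\sum_i\eta(b_i)x_{i1},$$
so $\eta(b_i)=0$ for all $i$. But then
$b_1=\rho(x_{21})=-\eta(dx_{21})=0$, a contradiction.

{\em Step 4.} Let $s=1$, and write $b=b_1$, $x_j=x_{1j}$. From
$0=d^2y_j=b\,dx_j$ we get $dx_j=0$. For degree reasons $\theta$ vanishes on $b$
and on $W$, while $\theta(x_j)=c_jb$ with $c_j\in\Q$, and
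$\theta(y_j)\in V^{2g+1}$. Now $0=(\delta\theta)(y_j)=c_jb^2$, so
$\theta(x_j)=0$. Hence $\theta^2=0$, a contradiction.

This proves Theorem~\ref{A}.
\qed

\section{Proof of the Key Lemma~\ref{key}}
\label{keyproof}

\subsection{Weights}
It is enough to find a second grading of the algebra $A$, called weight, which
is preserved by $d$ and has the following property:
\begin{equation}
\label{weight}
\text{$\epsilon$ restricts to a quasi-isomorphism } T_-\to E,
\end{equation}
where $T_-$ is the span of the derivations of negative weight.

Indeed, the derivations of non-negative weight then span a dg Lie subalgebra
$T_+$, and $T=T_-\oplus T_+$ as complexes. So $H_N(T_+)=0$, and $H_k(T_+)=H_k$
for the other $k\geq 1$. By~(\ref{gap}) we can take $\fh=\fg\cap T_+$.

\subsection{Case (i)}
Let $P\subseteq A$ be generated by the low generators. By~\ref{shape}(2) it is
a polynomial algebra, and $dP=0$. Let $Z$ be the span of the high generators.
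A product of two elements of $Z$ has degree at least $2e+2>N+1$. Hence
$dZ\subseteq P\oplus P^+Z$.

Give weight $0$ to $P$ and weight $1$ to $Z$. Then $d=d_0+\kappa$, where $d_0$
has weight $0$ and $\kappa$ has weight $-1$. The derivations of negative weight
form the space
$$J=\{\eta\in T:\ \eta(P)=0,\ \eta(Z)\subseteq P\}=P\otimes Z^*.$$
It is an abelian Lie subalgebra containing $\kappa$. It is also a dg
$P$-submodule of $T$, on which $\delta=[d_0,-]$. Just as $T$ over $A$, it is
semifree over $P$, with $\Tor_P(J)=Z^*$.

\subsubsection{}
We claim that $\epsilon:J\to E$ is a quasi-isomorphism. The composition
$$Z^*=\Tor_P(J)\to\Tor_P(E)\to\Tor_A(E)$$
is the restriction of $\Tor_A(\epsilon)$ to $Z^*$. It is injective by
Proposition~\ref{tor}, because $Z$ lies in degrees $\geq e+1\geq g+2$.

Next, $\dim\Tor_P(E)=2^sr$. Since $\sigma\leq g$, the part of $\Lambda\ol V$ of
degree $\leq g$ is the whole exterior algebra on the elements $\ol v$ with $v$
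low. So~(\ref{count}) gives
$$\dim Z=r(p_0+\ldots+p_g)=2^sr.$$
Thus $\Tor_P(J)\to\Tor_P(E)$ is bijective. The claim follows from
Lemma~\ref{hurewicz}, applied over $P$.

\subsubsection{}
The equation $d^2=0$ gives $[d_0,\kappa]=0$. So $\kappa$ is a cycle in $J^1$.
By the claim, $\kappa=[d_0,\eta]$ for some $\eta\in J^0$. As $J$ is abelian,
$$\exp(\eta)\,d\,\exp(-\eta)=d_0+\kappa+[\eta,d_0]=d_0.$$
We may therefore assume that $d=d_0$. This does not change the complex $J$.
Now $d$ preserves the weight and~(\ref{weight}) holds.

\subsection{Case (ii)}
We may assume that there are middle generators, since otherwise case (i)
applies. Let $W$ be their span; it lies in degrees $g+2,\ldots,e$.
By~\ref{shape}(1) and~(\ref{count}), $V=W\oplus\Q y$ with $|y|=N$.

Let $b\in W$ be a generator of least degree, so that $db=0$.
By~\ref{shape}(1), a product of two distinct middle generators has degree at
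least $e+2$. The same is then true of $w^2$ for each middle generator
$w\neq b$, because $|w|\geq|b|$. Now $dW$ lies in degrees $\leq e+1$, and
$|dy|=e+g+2$. Hence
$$dW\subseteq b^2\Q[b],\qquad dy=q+c\,b^m,$$
with $q\in\Lambda^2W$, $c\in\Q$ and $m\geq 3$.

\subsubsection{}
\label{nondeg}
We first show that the map $W^*\to W$, $\xi\mapsto\xi(q)$, is bijective.

The cycle $b\,\pa_y$ has degree $N-|b|$, which lies strictly between $g$ and
$N$. So $b\,\pa_y=\delta\eta$ for some $\eta$. Evaluating on $y$ and taking
linear parts, we find a homogeneous $\beta\in W^*$ with $\beta(q)=b$.

Now let $\xi\in W^*$ be homogeneous with $\xi(q)=0$. Then
$\xi(b)=\pm\beta\xi(q)=0$. Hence $\xi$ kills $dW$ and $dy$, so it is a cycle.
Its degree lies strictly between $g$ and $N$, so it is a boundary. Since
boundaries lie in $A^+T$, we get $\xi=0$.

\subsubsection{}
Next we show that $dW=0$ and that one may take $c=0$. If $|b|$ is odd, then
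$b^2=0$ and there is nothing to prove. Let $|b|$ be even, and write
$dw=c_wb^{m_w}$ for each middle generator $w$. Then
$$0=d^2y=\sum_wc_w\,b^{m_w}\,\pa_w(q).$$
The elements $\pa_w(q)$ form a basis of $W$ by~\ref{nondeg}, and $b$ is not a
zero divisor. Separating the terms by word length, we get $c_w=0$ for all $w$.

If $c\neq 0$, then $\beta$ lowers the degree by $(m-1)|b|>|b|$. So
$\beta(b)=0$, and $\eta=-c\,b^{m-1}\beta$ is a locally nilpotent derivation of
degree zero. The automorphism $\exp(\eta)$ of $\Lambda W$ takes $q+cb^m$ to $q$.

\subsubsection{}
Thus we may assume that $dW=0$ and $dy=q$. Give weight $1$ to $W$ and weight
$2$ to $y$. Then
$$T_-=\Q\,\pa_y\oplus W^*\oplus W\pa_y,$$
and $\delta:W^*\to W\pa_y$ is bijective by~\ref{nondeg}. So~(\ref{weight})
holds. This completes the proof of the Key Lemma.
\qed

\section{Remarks and applications}

Call a space {\em realizable} if it is rationally equivalent to $\Baut(X)$ for
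some simply connected $\pi$-finite rational space $X$.

\subsection{Elliptic spaces}
Recall that a space is elliptic if both its homotopy and its cohomology are
finite-dimensional. Such a space has finite category.

\subsubsection{}
\label{single}
\begin{stm}{Corollary}
Let $Y$ be an elliptic space whose odd homotopy is concentrated in a single
degree $N+1$. Then $Y$ is realizable if and only if it is a product of copies
of $S^{N+1}$. In particular, the spaces $S^{2n}$, $\mathbb CP^n$,
$\mathbb HP^n$ $(n\geq 1)$, $\mathbb OP^2$ and their cartesian powers are not
realizable.
\end{stm}
\begin{proof}
If $Y$ is realizable, then by Theorem~\ref{A} it has no homotopy outside degree
$N+1$. So $Y=K(\Q^r,N+1)=(S^{N+1})^r$. Conversely, this space is
$\Baut(K(\Q^r,N))$.
\end{proof}

\subsubsection{}
\begin{stm}{Corollary}
A realizable space $Y$ with $\dim\pi_*(Y)=2$ is a product of two
Eilenberg--MacLane spaces.
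\end{stm}
\begin{proof}
A minimal model with two generators and non-zero differential has the form
$\Lambda(x,y)$, $dy=x^{n+1}$, with $|x|$ even. This is excluded
by~\ref{single}.
\end{proof}

\subsection{Products}
Multiplying by a space with homotopy in low degrees does not remove the
obstruction.

\subsubsection{}
\begin{stm}{Corollary}
Let $Z$ be a $\pi$-finite space with $\pi_k(Z)=0$ for $k>h$, where $h\geq 2$.

{\rm(1)} If $n\geq 2h-1$, then $Z\times\mathbb CP^n$ is not realizable.

{\rm(2)} If $Z$ is elliptic and $2n\geq h$, then $Z\times S^{2n}$ is not
realizable.
\end{stm}
\begin{proof}
(1) The projection $Z\times\mathbb CP^n\to Z\times K(\Q,2)$ is not injective on
cohomology, so it has no section. Apply Theorem~\ref{B} with $g=h-1$ and
$N=2n$.

(2) The two highest homotopy groups lie in degrees $4n-1$ and $2n$. Apply
Theorem~\ref{A}.
\end{proof}

\subsection{Example: infinite category}
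\label{ex1}
Let $g\geq 3$ be odd and let $X=K(\Q,g)\times K(\Q,2g)$, with model
$\Lambda(a,y)$. Then $\fg$ has zero differential. It is spanned by $\pa_a$ and
$a\pa_y$ in degree $g$ and by $\pa_y$ in degree $2g$. So the second highest
homotopy group of $Y$ lies in the even degree $g+1$.

\subsection{Example: a shorter gap}
\label{ex2}
Let $g$ be odd. Take generators $b_1,b_2$ of degree $g+1$. Take also three
columns $x_1,x_2,y$, each consisting of two generators, of degrees $2g+1$,
$2g+1$ and $N=3g+1$ respectively. Fix $v\in\Q^2$ and put
$$db_i=0,\quad dx_1=b_1b_2v,\quad dx_2=-b_1^2v,\quad dy=b_1x_1+b_2x_2.$$
In degrees strictly between $g$ and $N$, the derivations are spanned by those
of the forms $\pa_x$, $b\,\pa_y$ and $\pa_b$. The differential maps the span of
the first kind isomorphically onto the span of the second, and it is injective
on the span of the third. So~(\ref{gap}) holds.

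Given $2\times 2$ matrices $M_1,M_2$, define a cycle $\theta$ of degree $g$ by
$$\theta(b_i)=0,\quad\theta(x_1)=b_1M_2v,\quad\theta(x_2)=-b_1M_1v,\quad
\theta(y)=M_1x_1+M_2x_2.$$
Then $\theta^2(y)=b_1[M_1,M_2]v$. The only solution of
$\delta\theta_2=-\theta^2$ is given by $\theta_2(x_1)=-[M_1,M_2]v$ and
$\theta_2(x_2)=0$. Hence
$$o_3(y)=-M_1[M_1,M_2]v.$$
This is non-zero if $M_1$ and $M_2$ are the matrix units $E_{11}$ and $E_{12}$
and $v$ is the second basis vector. For this choice $\theta$ has no
prolongation. Neither has any homologous cycle, since conjugation by
$\exp(t\eta)$ changes the first term of a prolongation by $-\delta\eta$.

So no map $K(\Q,g+1)\to Y$ hits the class of $\theta$, and $Y\to Y^{(g+1)}$ has
no section. We do not know the best constant in Theorem~\ref{B}. This example
shows that the bound $4g+2$ cannot be lowered to $3g+1$.

\end{document}
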